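\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{notation*}{Notation}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\F{\mathbb{F}}
\def\x{\times}
\def\L{\Lambda}
\def\ve{\varepsilon}
\newcommand{\gb}[3]{\genfrac{[}{]}{0pt}{}{#1}{#2}_{#3}}
\newcommand{\case}[1]{\medskip\noindent$\bullet$ {\bf Case #1}.}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Epi}{Epi}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Spin}{Spin}

\title{Commuting elements in compact connected Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The path-connected components of $\Hom(\Z^n,G)$ are determined for every
compact connected Lie group $G$ and every $n$, and each one is described
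as a quotient of a closed manifold with the same rational cohomology.
Closed formulas for their number are obtained for central products of
special unitary groups of any degree, for all simply connected groups and
for all exceptional groups.
\end{abstract}

\maketitle

\section{Introduction}

For a compact connected Lie group $G$, let $N(n,G)$ be the number of
path-connected components of the space $\Hom(\Z^n,G)$ of commuting
$n$-tuples. This is also the number of components of
$\Rep(\Z^n,G)=\Hom(\Z^n,G)/G$, the moduli space of flat $G$-connections on
the $n$-torus.

For $n\le 3$ these spaces were analyzed by Borel, Friedman and Morgan
\cite{BFM}; see also Kac and Smilga \cite{KS}. For arbitrary $n$ the count
has been carried out in particular families. Adem, Cohen and G\'omez
\cite{ACG} treated the central products
\[
G_{m,r}=SU(r)^m/\Delta(\Z/r)
\]
with $r$ prime. Adem and Cheng \cite{ACh1,ACh2} treated $G_{1,r}=PU(r)$ for
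all $r$, and Higuera Rojo \cite{Rojo} the orthogonal groups. In this paper
no restriction is placed on $G$ or on $n$.

Put $\L=\Z^n$, with basis $e_1,\dots,e_n$. Let $H$ be compact and simply
connected with center $Z$, and let $C:\L\x\L\to Z$ be an alternating
bilinear form. Denote by $R(H,C)$ the set of conjugacy classes of
$n$-tuples in $H$ that satisfy $[x_i,x_j]=C(e_i,e_j)$ and have finite
centralizer. The group $\Hom(\L,Z)=Z^n$ acts on it by multiplication.

Fix a maximal torus and simple roots for $G$. For a set $J$ of simple
roots, let $S_J$ be the identity component of their common kernel,
$L_J=Z_G(S_J)$ and $W_J=N_G(S_J)/L_J$. Let $H_J$ be the universal cover of
$[L_J,L_J]$, and let $K_J\subset K'_J\subset Z(H_J)$ be the preimages of
$1$ and of $S_J$.

\begin{theorem}\label{main}
For every compact connected Lie group $G$ and every $n\ge1$,
\[
\pi_0\Hom(\Z^n,G)\cong\bigsqcup_{J}\ \bigsqcup_{C:\L\x\L\to K_J}
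R(H_J,C)/\Hom(\L,K'_J).
\]
The set $R(H_J,C)$ is the product of the corresponding sets for the simple
factors of $H_J$. These sets and their actions are given, for every simple
type, by Propositions \ref{typeA}, \ref{classical}, \ref{zero} and
\ref{nonzero}.

A component indexed by $J$ is a quotient of a closed manifold
$G\x_\Gamma S_J^n$, where $\Gamma/S_J$ is finite. Both spaces have rational
cohomology $H^*(G/S_J\x S_J^n;\Q)^{W_J}$, and the image of the component in
$\Rep(\Z^n,G)$ is $S_J^n/\Gamma$.
\end{theorem}

For central products this takes the following form.

\begin{theorem}\label{central}
For all $n,m,r\ge1$,
\[
N(n,G_{m,r})=\sum_{D\mid r}D^{(m-1)(n-2)}\nu_n(D),\qquad
\sum_{D\ge1}\frac{\nu_n(D)}{D^{s}}
=\prod_{j=0}^{n-2}\frac{\zeta(s-n+1-j)}{\zeta(s-2j)}.
\]
For the components counted by $D$, the torus $S_J$ has dimension
$m(r/D-1)$ and $W_J=(\Sigma_{r/D})^m$.
\end{theorem}

For a prime $p$ one finds $\nu_n(p)=(p^n-1)(p^{n-1}-1)/(p^2-1)$, which
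recovers the count in \cite[Theorem 1]{ACG}. The case $m=1$ is a product
form of the count in \cite{ACh1,ACh2}. Formula (\ref{allA}) below covers
every central quotient of a product of special unitary groups.

Write $b_k=\gb nk2$ and $t_k=\gb nk3$, where $\gb nkp$ is the number of
$k$-dimensional subspaces of $\F_p^n$.

\begin{theorem}\label{table}
Let $a_j(n)$ be the number of $j$-element sets $A\subset\F_2^n$ with
$\sum_{u\in A}u\otimes u=0$; it is evaluated in (\ref{macw}). For
$\ell\ge7$,
\[
N(n,\Spin(\ell))=\sum_{j\le\ell,\ j\equiv\ell\ (2)}a_j(n)
+\gcd(2,\ell)(2^n-1)\,a_\ell(n-1).
\]
For the exceptional groups, with $E_6$ and $E_7$ simply connected,
\begin{align*}
N(n,G_2)&=1+b_3,\\
N(n,F_4)&=1+b_3+155b_5+2t_3,\\
N(n,E_6)&=1+b_3+2\cdot3^{n-3}t_3,\\
N(n,E_6/Z)&=1+b_3+2(1+b_3)t_2+2t_3+2080t_4,\\
N(n,E_7)&=1+(1+2\cdot16^{n-3})b_3+868\cdot2^{n-5}b_5\\
&\quad+1763776\cdot2^{n-1}b_7+2t_3,\\
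N(n,E_7/Z)&=1+b_2+(1+7\cdot4^{n-3}+2\cdot8^{n-3})b_3\\
&\quad+35(3+8^{n-2}-4^{n-2})b_4+(10943+3255\cdot2^{n-2})b_5\\
&\quad+(328104+820260\cdot2^{n-2})b_6+139338304b_7\\
&\quad+28784824320b_8+2(1+b_2)t_3,\\
N(n,E_8)&=1+(1+2\cdot8^{n-3})b_3\\
&\quad+(869+868\cdot2^{n-5}+138880\cdot8^{n-5})b_5\\
&\quad+(366885+3281040\cdot2^{n-6})b_6\\
&\quad+(24913336+2222357760\cdot2^{n-7})b_7\\
&\quad+20046574080b_8+7844824121344b_9\\
&\quad+2(1+b_3)t_3+56628t_5+4\gb n35 .
\end{align*}
\end{theorem}

Since $N(n,G)$ is multiplicative in $G$ and equals $1$ for $SU(r)$ and
$Sp(r)$, this settles all simply connected groups. For $n=3$ the groups
$G_2,F_4,E_6,E_7,E_8$ give $2,4,4,6,12$, as in \cite{BFM}. For other
quotients of orthogonal and symplectic type, Theorem \ref{main} gives a
finite count of explicit sets; no closed formula is claimed for these.

Several ingredients come from earlier work. The finiteness of $R(H,C)$, and
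the description of a component of the moduli space as a finite quotient of
a torus, are in \cite[\S2]{BFM}. The cohomological statement is proved by
the method that Baird \cite{Baird} used for the component of $(1,\dots,1)$.
Yu \cite{Yu1,Yu2} classified the abelian subgroups with finite centralizer
in the adjoint exceptional groups and described the Weyl groups of the
maximal ones; see also \cite{Griess,DE}. The subgroups that appear in
Section \ref{exc} are therefore known. Counting tuples also requires the
normalizers of the non-maximal subgroups and their behavior under
coverings. This information is obtained here by a direct count, which does
not use those classifications.

\begin{notation*}
Forms are written additively. The radical of a form $C$ with values in a
finite cyclic group is $\rad C$, and $\deg C=[\L:\rad C]^{1/2}$. The group
of characters $C(\lambda,\cdot)$, $\lambda\in\L$, is denoted by $C(\L)$.
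The roots of unity of order dividing $r$ form the group $\mu_r$, and
$\Z_k=\Z/k$.
\end{notation*}

\section{Almost commuting elements}

In this section the components are reduced to tuples with finite
centralizer.

\begin{definition}
A tuple or homomorphism is \emph{rigid} if its centralizer is finite. The
action of $\Hom(\L,Z)$ on $R(H,C)$ is called \emph{twisting}, and the
stabilizer of a class is denoted by $\Sigma$.
\end{definition}

The twisting orbits, as $C$ varies, are the conjugacy classes of rigid
homomorphisms $\L\to H/Z$. If such a homomorphism has image $F$, then
$\Sigma$ consists of the commutator pairings with the elements of
$Z_{H/Z}(F)$. In particular
\begin{equation}\label{inner}
C(\L)\subset\Sigma\subset\Hom(F,Z).
\end{equation}

Let $L\subset G$ be the centralizer of a torus and $S=Z(L)^0$. Call
$\rho:\L\to L$ \emph{cuspidal} if $Z_L(\rho)^0=S$. Equivalently, $S$ is a
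maximal torus of $Z_G(\rho)$. Let $[\rho]$ be the class of $\rho$ modulo
conjugation by $L$ and multiplication by $\Hom(\L,S)$. Put
$Y=\rho\cdot\Hom(\L,S)\cong S^n$, and let $X(L,\rho)$ be the union of the
$G$-conjugates of $Y$.

\begin{lemma}\label{partition}
The sets $X(L,\rho)$ are the path-connected components of $\Hom(\L,G)$. Two
of them coincide exactly when the pairs $(L,[\rho])$ are conjugate.
\end{lemma}
\begin{proof}
Given $\rho$, take a maximal torus $S$ of $Z_G(\rho)$ and put $L=Z_G(S)$.
By maximality $S=Z(L)^0$, and $\rho$ is cuspidal in $L$. Maximal tori of
$Z_G(\rho)$ are conjugate, so the sets $X(L,\rho)$ form a partition indexed
as stated. They are compact and path-connected, so it suffices to show that
there are finitely many.

The class $[\rho]$ is determined by the conjugacy class of the rigid
homomorphism $\bar\rho:\L\to L/S$. As $\L$ is abelian and fixes no nonzero
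vector in the Lie algebra of $L/S$, its first cohomology with these
coefficients vanishes. By Weil's local rigidity theorem \cite{Weil} the
orbit of $\bar\rho$ is open. It is thus a union of components of the real
algebraic set $\Hom(\L,L/S)$, which has finitely many. Finally, the groups
$L$ fall into finitely many conjugacy classes.
\end{proof}

The kernels of the nonzero weights of $S$ on $\mathfrak g_{\mathbb C}$ cut
the Lie algebra of $S$ into chambers.

\begin{lemma}\label{reflect}
If $\rho$ is cuspidal, the stabilizer of $[\rho]$ in $N_G(S)$ is transitive
on the chambers.
\end{lemma}
\begin{proof}
Let $\alpha\ne0$ be a weight. Its weight space is stable under the abelian
group $\rho(\L)$, so it contains an eigenvector, with character $\chi$ say.
Choose $t:\L\to S$ with $\alpha t=\chi^{-1}$. Then $Z_G(\rho t)^0$ has
maximal torus $S$ and has $\alpha$ as a root. Hence the reflection in
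$\ker\alpha$ is induced by an element that centralizes $\rho t$, and this
element fixes $[\rho]$. The reflections in all the walls generate a group
that is transitive on chambers.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Every $L$ is conjugate to some $L_J$. The open face $f_J$ of the dominant
Weyl chamber that has centralizer $L_J$ is a chamber for $S_J$. Suppose
that $g$ carries $(L_J,[\rho])$ to $(L_{J'},[\rho'])$. By Lemma
\ref{reflect}, $g$ can be chosen to carry $f_J$ to $f_{J'}$. An adjoint
orbit meets the closed dominant chamber only once, so $g$ fixes $f_J$
pointwise. Thus $J=J'$, $g\in L_J$ and $[\rho]=[\rho']$. So the components
correspond to the pairs $(J,[\rho])$, and $W_J$ fixes every $[\rho]$.

Since $L_J=[L_J,L_J]S_J$, each class has a representative in $[L_J,L_J]$.
It is rigid there, and it is unique up to conjugation and multiplication by
elements of $S_J\cap[L_J,L_J]$. Lifting to $H_J$ gives the stated
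bijection.

Write $S=S_J$ and let $\Gamma$ be the stabilizer of $Y$ in $N_G(S)$. It
maps onto $W_J$, and $(\Gamma\cap L_J)/S$ is finite because it centralizes
$\bar\rho$. Consider the surjection $G\x_\Gamma Y\to X(L_J,\rho)$. The map
$[g,y]\mapsto gSg^{-1}$ identifies the fiber over $\rho'$ with the space of
maximal tori of $Z_G(\rho')^0$, which is rationally acyclic. By the
Vietoris--Begle theorem the surjection is a rational cohomology
isomorphism. The group $\Gamma\cap L_J$ acts on $Y$ by translations and on
$G/S$ through the connected group $L_J$. It therefore acts trivially on
cohomology, and the $\Gamma$-invariants are the $W_J$-invariants.

If two points of $Y$ are conjugate, they are conjugate under $N_G(S)$,
since $S$ is a maximal torus of both centralizers. They are then conjugate
under $\Gamma$. The sets $R(H,C)$ are computed in the remaining sections.
\end{proof}

\section{Commuting elements in central products}

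The following is a form of the Stone--von Neumann theorem; compare
\cite{ACh1}.

\begin{proposition}\label{typeA}
The set $R(SU(r),C)$ is empty unless $\deg C=r$. In that case twisting is
transitive, with $\Sigma=C(\L)$, so the set has $r^{n-2}$ elements. The
image of such a tuple in $PU(r)$ is $\L/\rad C$.
\end{proposition}
\begin{proof}
Rigid means irreducible. Irreducible unitary tuples with form $C$ exist,
have dimension $\deg C$, and are classified by the scalars by which
$\rad C$ acts. So they are permuted transitively by $\Hom(\L,U(1))$. The
stabilizer is the annihilator of $\rad C$, which is $C(\L)$. Fixing the
determinants restricts the twists to $\mu_r$. Lastly, $\lambda\in\L$ acts
as a scalar exactly when $\lambda\in\rad C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{central}]
Consider first any $G=(\prod_iSU(r_i))/K$ with $K$ central. Let $C=(C_i)$
have values in $K$ and put $D_i=\deg C_i$. A set $J$ divides each $SU(r_i)$
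into diagonal blocks. By Proposition \ref{typeA}, $C$ contributes for $J$
exactly when all blocks in the $i$-th factor have size $D_i$. So $D_i$ must
divide $r_i$, and $C$ determines $J$.

Multiplying the scalars of the blocks in each factor defines a homomorphism
$\pi$ from the center of the block diagonal subgroup to $\prod\mu_{D_i}$.
Its kernel is the identity component of that center. Hence
$K'_J=Z(H_J)\cap\pi^{-1}(\pi K)$, where $\pi(k)=(k_i^{r_i/D_i})$ for
$k\in K$. Theorem \ref{main} gives
\begin{equation}\label{allA}
N(n,G)=\sum_{C:\ D_i\mid r_i}
\Big[\prod_i\Hom(\L,\mu_{D_i}):\ \Hom(\L,\pi K)+\prod_iC_i(\L)\Big].
\end{equation}
For $G_{m,r}$ the group $\pi K$ is the diagonal copy of $\mu_D$, and the
index is $D^{(m-1)(n-2)}$. The descriptions of $S_J$ and $W_J$ follow from
the block sizes.

It remains to count the number $\nu_n(D)$ of $\Q/\Z$-valued forms of degree
$D$. Such a form $C$ consists of a form $C'$ on $\L'=\Z^{n-1}$ and a
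character $f=C(e_n,\cdot)$ of $\L'$. Let $t$ be the order of $f$ on
$\rad C'$. Then $\L'\cap\rad C$ has index $t$ in $\rad C'$. A vector
$ke_n+\lambda$ lies in $\rad C$ exactly when $kf+C'(\lambda,\cdot)=0$ and
$f(\lambda)=0$. The first equation is solvable exactly when $t\mid k$. For
$k=t$ it implies $tf(\lambda)=0$, so the second can be arranged by adding
an element of $\rad C'$ to $\lambda$. Thus $\deg C=t\deg C'$.

Each character of $\rad C'\cong\Z^{n-1}$ has $(\deg C')^2$ extensions to
$\L'$. The characters of $\Z^{n-1}$, counted by order, have Dirichlet
series $\zeta(s-n+1)/\zeta(s)$. So the series $Z_n(s)$ of $\nu_n$ satisfies
$Z_1=1$ and $Z_n(s)=Z_{n-1}(s-2)\zeta(s-n+1)/\zeta(s)$.
\end{proof}

\section{Commuting elements in spin and symplectic groups}

Let $\beta$ be an $\F_2$-valued alternating form of rank $2k$. Choose the
basis so that $\beta=\sum_{i\le k}e_{2i-1}^*\wedge e_{2i}^*$. An
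irreducible unitary tuple $(g_i)$ with commutators $(-1)^\beta$ has
dimension $2^k$. It is self-conjugate exactly when $g_i^2=\pm1$ for
$i\le2k$ and $g_j=\pm1$ for $j>2k$. Call it a \emph{block} in that case.

Blocks are labeled by pairs $(q,u)$. Here $q$ is the quadratic form on
$\F_2^{2k}$, with polarization $\beta$, given by
$g_\lambda^2=(-1)^{q(\lambda)}$, and $u\in\F_2^{n-2k}$ is given by
$g_j=(-1)^{u_j}$. The block is real for the $2^{k-1}(2^k+1)$ forms $q$ of
Arf invariant $0$, and quaternionic for the other $2^{k-1}(2^k-1)$.
Twisting by a character $\L\to\pm1$ translates $u$.

Let $\delta$ generate the kernel of $\Spin(\ell)\to SO(\ell)$. For
$A\subset\F_2^n$ with sum zero put $w(A)=\sum_{u\in A}u\otimes u$, an
alternating form on $\L$.

\begin{proposition}\label{classical}
The set $R(Sp(r),\beta)$ consists of the sets $A$ of quaternionic blocks
with $2^k|A|=2r$, and twisting acts by translation.

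Let $C$ be a form for $\Spin(\ell)$, with image $\beta$ in $SO(\ell)$. The
classes in $SO(\ell)$ that lift to $R(\Spin(\ell),C)$ correspond to the
sets $A$ of real blocks with $2^k|A|=\ell$ that satisfy the following
condition.
\begin{enumerate}
\item For $k=0$: $\sum_Au=0$ and $C=w(A)\delta$.
\item For $k=1$: write $A=A_1\sqcup A_2\sqcup A_3$ according to $q$, with
$g_1$ a reflection on $A_1,A_2$ and $g_2$ a reflection on $A_1,A_3$. Put
$s_i=\sum_{A_i}u$. The $|A_i|$ have the same parity, and for $i,j\ge3$
\[
C(e_1,e_j)=(s_1+s_2)_j\delta,\quad C(e_2,e_j)=(s_1+s_3)_j\delta,\quad
C(e_i,e_j)=0.
\]
\item For $k=2$: $C=\beta\ve+(\sum_{a\in A}\beta_a)\delta$ for some central
$\ve$ over $-1$. Here the form $q$ of the block $a$ is split into two
anisotropic planes, and $\beta_a$ is the polarization of either summand.
\item For $k\ge3$: $C=\beta\ve$ for some central $\ve$ over $-1$.
\end{enumerate}
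The lifts of $A$ form one orbit of $\Hom(\L,\langle\delta\rangle)$. Its
stabilizer is spanned by the differences of elements of $A$ if $k=0$, and
by the determinants of the blocks if $k\ge1$. The full group $\Sigma$ is
generated by this stabilizer, $C(\L)$, and one twist for each translation
preserving $A$. That twist is read off from (1)--(4), applied to the
$(n+1)$-tuple obtained by adjoining an element that realizes the
translation.
\end{proposition}
\begin{proof}
By Schur's lemma, a tuple in $O(\ell)$ is rigid exactly when it is a sum of
distinct real blocks. A tuple in $Sp(r)$ is rigid exactly when it is a sum
of distinct quaternionic blocks. In both cases the centralizer is
$\{\pm1\}^A$. This settles $Sp(r)$.

If $k=0$, the centralizer contains a reflection, so $A$ gives one
$SO(\ell)$-class. In the Clifford algebra, the sign changes on even sets
$I,I'$ of coordinates have commutator $\delta^{|I\cap I'|}$. This gives (1)
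and the stabilizer.

If $k\ge1$, the centralizer lies in $SO(\ell)$, so $A$ gives two classes.
Their forms differ by $\beta\delta\neq0$, so at most one has form $C$. The
sign change of a block has commutator $1$ or $\delta$ with a lift of
$g_\lambda$, according to the determinant of $g_\lambda$ on that block.
This gives the stabilizer and (2), where the parity condition says that
$\det g_1=\det g_2=1$.

For $k\ge2$ every block has trivial determinant, so the form can be
computed one block at a time. For $k=2$ a block is given by left and right
multiplication by $Q_8$ on the quaternions. Its form in
$\Spin(4)=Sp(1)\x Sp(1)$ is $(\beta_a,\beta+\beta_a)$, which gives (3). For
$k\ge3$, commuting elements $g_\lambda,g_\mu$ have even-dimensional joint
eigenspaces in each block. So they lie in a torus and their lifts commute.
A form that vanishes whenever $\beta$ does is of the shape $\beta\ve$,
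which gives (4).

Finally, the centralizer in $PO(\ell)$ is generated by the $g_i$, the sign
changes of blocks, and the permutations of blocks by translations
preserving $A$. Adjoining any of its elements keeps the tuple rigid.
\end{proof}

\begin{proof}[Proof of Theorem \ref{table} for spin groups]
Here $K_J=1$, so $C=0$, and $H_J$ can have no factor of type $A$. Thus
$H_J=\Spin(j)$ with $j\le\ell$ and $j\equiv\ell$ mod $2$. The empty set $J$
accounts for the term with $j\le1$, and $a_j(n)=0$ for $2\le j\le6$ by
Lemma \ref{sets} below. For $7\le j<\ell$ one has
$K'_J=\langle\delta\rangle$, so the contribution is $a_j(n)$.

For $j=\ell$, the number of lifts of $A$ equals the number of linear
functionals that are constant on $A$. A nonzero functional is $0$ on
$a_\ell(n-1)$ of the sets. It is $1$ on equally many if $\ell$ is even, by
translation, and on none if $\ell$ is odd.
\end{proof}

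The condition defining $a_j(n)$ says that every quadratic form sums to zero
over $A$. The MacWilliams identity and the weights of quadratic forms
\cite[Chapters 5 and 15]{MS} therefore give
\begin{multline}\label{macw}
\sum_ja_j(n)t^j=\frac{(1-t^2)^{2^{n-1}}}{2^{n(n+1)/2}}\sum_k\alpha_k
\Big(2^n-4^k\\
+\sum_\pm2^{k-1}(2^k\pm1)\Big(\frac{1+t}{1-t}\Big)^{\pm2^{n-1-k}}\Big).
\end{multline}
Here $\alpha_k=2^{k(k-1)}b_{2k}\prod_{i=1}^k(2^{2i-1}-1)$ is the number of
alternating forms of rank $2k$. In particular $\alpha_1=b_2$,
$\alpha_2=28b_4$ and $\alpha_3=13888b_6$.

Some small cases are needed for the exceptional groups. For even $\ell>0$,
let $M(\ell,d,\varrho)$ count, up to translation, the $\ell$-element sets
$A\subset\F_2^d$ with sum zero, with affine span $\F_2^d$, and with $w(A)$
of rank $\varrho$. The corresponding count in $\F_2^n$, with no condition
on the span, is $\sum_dM(\ell,d,\varrho)b_d$.

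\begin{lemma}\label{sets}
The following are all the nonzero values for $\ell=6,8$, for $\ell=10$ with
$\varrho\le4$, and for $\ell\le14$ with $\varrho=0$.
\[
\begin{array}{cr|cr|cr}
(\ell,d,\varrho)&M&(\ell,d,\varrho)&M&(\ell,d,\varrho)&M\\\hline
(6,4,4)&28&(8,6,6)&499968&(10,6,4)&17498880\\
(8,3,0)&1&(10,5,2)&9920&(12,5,0)&868\\
(8,4,2)&105&(10,4,4)&28&(14,6,0)&357120\\
(8,5,4)&8680&(10,5,4)&52080&&
\end{array}
\]
Moreover $a_3(n)=a_5(n)=0$ and $a_7(n)=b_3$.
\end{lemma}
\begin{proof}
Let $V_\ell$ be the space of binary words of length $\ell$ and even weight,
modulo the all-ones word. It is symplectic of dimension $\ell-2$. After
ordering $A$, the affine functions give a $d$-dimensional subspace
$P\subset V_\ell$, on which the form is $w(A)$. The points of $A$ are
distinct exactly when $U=P^\perp$ contains no class of weight two.

Translation classes correspond to $\Sigma_\ell$-orbits of such subspaces
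$P$ equipped with a basis. The stabilizer is the group of translations
preserving $A$; let $\tau$ be its order. Hence
\[
M=\frac{|GL_d(\F_2)|}{\ell!}\sum_U\tau(U).
\]
If $\ell\equiv2$ mod $4$ then $\tau=1$, since a set invariant under
$v\neq0$ would have sum $v$.

For $\ell=6$, a pair has nonzero sum, so $A$ is not the complement of a
pair in $\F_2^3$. Thus $d=4$ and $U=0$. Taking complements in $\F_2^4$
preserves $w$ and settles $\ell=10$, $d=4$.

For $\ell=8$, the subspace $U$ is totally singular for the quadratic form
$\mathrm{weight}/2$. There are $1,35,105,30$ such subspaces of dimensions
$0,1,2,3$, with $\tau=1,1,2,8$.

Let $\ell=10$ and $d\ge5$. The radical of $P$ has dimension $d-\varrho$ and
lies in $U$, so $2d\le8+\varrho$. If $\varrho=2$, then $d=5$ and $U$ is
isotropic. Its words of weight four form a simplex code of length seven,
giving $\binom{10}7\cdot30=3600$ choices. If $\varrho=4$, pick $v\ne0$ in
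the radical of $U$, one of the $210$ classes of weight four. Then
$v^\perp/v=V_4\oplus V_6$, and a nonzero pair $(a,b)$ is allowed in $U/v$
exactly when $a\ne0$ and $b\ne0$. For $d=6$ this gives $210\cdot45/3=3150$
choices. For $d=5$, the plane $U/v$ is the graph of an injection
$V_4\to V_6$ with isotropic image, giving $210\cdot15\cdot6=18900$ choices.

If $\varrho=0$, then $d\le\ell/2-1$ and $A$ is a word of the Reed--Muller
code $RM(d-3,d)$. The code $RM(1,4)$ has weights $0,8,16$, and $RM(2,5)$
has no word of weight $14$. So $(\ell,d)$ is $(8,3)$, $(12,5)$ or $(14,6)$,
and $P$ comes from a self-dual code without words of weight two. In lengths
$12$ and $14$ there is exactly one such code up to equivalence, with
automorphism group of order $23040$ and $56448$ respectively \cite{Pless}.
For length $12$ one has $\tau=2$, from the simultaneous interchange of its
six pairs of coordinates.

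For odd $|A|$, add or remove the point $0$ to reduce to the even case.
\end{proof}

\section{Commuting elements in exceptional groups}\label{exc}

Until the final proof, $G$ is exceptional and simply connected, with center
$Z$. Centralizers of elements of $G$ are connected. The semisimple ones are
the groups $G_v=Z_G(v)$, where $v$ is a vertex of the alcove. The diagram
of $G_v$ is obtained by deleting a node from the extended Dynkin diagram,
and $\pi_1(G_v)$ is cyclic, of order the coroot integer of that node; see
\cite{BFM}. The noncentral vertices are listed below. Each type is followed
by the order of $v$ in $G/Z$ and the order of $\pi_1(G_v)$.
\[
\begin{array}{c|l}
G_2&A_1A_1\,(2,2),\ A_2\,(3,1)\\
F_4&C_3A_1\,(2,2),\ B_4\,(2,1),\ A_2A_2\,(3,3),\ A_3A_1\,(4,2)\\
E_6&A_5A_1\,(2,2),\ A_2A_2A_2\,(3,3)\\
E_7&D_6A_1\,(2,2),\ A_7\,(2,2),\ A_5A_2\,(3,3),\ A_3A_3A_1\,(4,4)\\
E_8&E_7A_1\,(2,2),\ D_8\,(2,2),\ E_6A_2\,(3,3),\ A_8\,(3,3),\\
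&D_5A_3\,(4,4),\ A_7A_1\,(4,4),\ A_4A_4\,(5,5),\ A_5A_2A_1\,(6,6)
\end{array}
\]
Three observations are used repeatedly.

\smallskip
(a) Rigid tuples $(x_0,\dots,x_n)$ in which $x_0$ commutes with all entries
correspond, up to conjugacy, to a vertex $v=x_0$ together with a rigid
$n$-tuple in $G_v$. Suppose that $G_v=(H\x SU(r))/K$, where $K$ projects
isomorphically onto $\mu_r$. By Proposition \ref{typeA} and (\ref{inner}),
the rigid commuting $n$-tuples in $G_v$ then correspond to
$\bigsqcup R(H,C)$, over the $K$-valued forms $C$ of degree $r$.

\smallskip
(b) Let $F\subset G/Z$ be the image of a rigid commuting tuple in $G$. It
is finite, and each of its elements is conjugate to the image of a vertex.
The quotient $F/\langle x_0\rangle$ is the image of the tuple in the
adjoint group of $G_v$. If the order of $x_0$ is the exponent of $F$, then
$F\cong\langle x_0\rangle\x F/\langle x_0\rangle$. Rigidity gives
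\begin{equation}\label{trace}
\sum_{x\in F}\operatorname{tr}\operatorname{Ad}(x)=0.
\end{equation}

(c) Let $s$ be the minimal number of generators of $F$. Let $m(F)$ count
the classes of rigid homomorphisms $\Z^s\to G/Z$ with $C=0$ and image
isomorphic to $F$. The group $N(F)/Z(F)$, normalizer modulo centralizer,
acts freely on surjections onto $F$. So the corresponding number for $\L$
is
\[
m(F)\,\frac{|\Epi(\L,F)|}{|\Epi(\Z^s,F)|}.
\]
For a $p$-group this is $m(F)|pF|^{n-s}\gb nsp$, and the first entry of a
generating $s$-tuple is equidistributed on $F\setminus pF$.

\begin{proposition}\label{zero}
The twisting orbits in $R(G,0)$ are counted by (c) and the following table.
\[
\begin{array}{c|c|l|c}
G&F&m(F)&|\Sigma|\\\hline
G_2&\Z_2^3&1&1\\
F_4&\Z_3^3;\ \Z_2^5&2;\ 155&1\\
E_6&\Z_3^3&2&27\\
E_7&\Z_4^3;\ \Z_2^7&2;\ 1763776&8;\ 2\\
E_8&\Z_5^3;\ \Z_6^3;\ \Z_3^5&4;\ 2;\ 56628&1\\
&\Z_4^3\x\Z_2^2&138880&1\\
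&\Z_4\x\Z_2^d,\ d=4,5,6&868,\ 3281040,\ 2222357760&1\\
&\Z_2^s,\ s=5,6,7&1,\ 9765,\ 23149560&1\\
&\Z_2^s,\ s=8,9&20046574080,\ 7844824121344&1
\end{array}
\]
For each $F$, all subgroups of $\Hom(\L,Z)$ of the given order occur
equally often as $\Sigma$.
\end{proposition}
\begin{proof}
The last assertion follows from the action of $GL_n(\Z)$. By Proposition
\ref{typeA}, there are no rigid commuting tuples at the vertices $A_2$ of
$G_2$, $A_5A_1$ of $E_6$ and $A_5A_2$ of $E_7$. There are none at $A_3A_1$
in $F_4$ either, where one $\F_2$-valued form would need to have both rank
$4$ and rank $2$. The remaining possibilities are sorted by the exponent of
$F$.

\case1 $G$ is $G_2,F_4,E_6,E_7,E_8,E_8$ and the exponent is
$k=2,3,3,4,5,6$, respectively. Take $x_0$ of order $k$. Then $G_v$ is
covered by a product of special unitary groups, one of which is $SU(k)$,
and $\pi_1(G_v)=\Z_k$ maps onto the center of each factor. Proposition
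\ref{typeA} forces $\L/\rad C=\Z_k^2$ for the form of the lifted tuple, so
$F=\Z_k^3$. By (a) with $n=2$, there are $\varphi(k)$ classes of triples in
$G$.

For $E_6$ and $E_7$, the group $Z$ lifts isomorphically to the center of
the cover of $G_v$. So $\Hom(F/\langle x_0\rangle,Z)\subset\Sigma$ by
Proposition \ref{typeA}. Varying $x_0$ gives $\Sigma=\Hom(F,Z)$. Each
triple in $G/Z$ thus has one lift, and $m(F)=\varphi(k)$ in all six cases.

\case2 $G=F_4$, exponent $2$. The types $C_3A_1$ and $B_4$ have traces $-4$
and $20$. By (\ref{trace}) one may take $x_0$ of the first type. By (a) and
Proposition \ref{classical}, a tuple is given by a form of rank two and a
three-element set in $\F_2^{n-2}$. Hence $F=\Z_2^5$, and for $n=4$ there
are $35\cdot4$ classes. By (\ref{trace}), $28$ elements of $F$ have the
first type. So $m(F)=140\cdot31/28=155$.

\case3 $G=E_7$, exponent $2$. The types $D_6A_1$ and $A_7$ have traces $5$
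and $-7$, so one may take $G_v=SU(8)/\mu_2$. The form has rank six. Thus
$F=\Z_2^7$, with $64$ elements of type $A_7$ by (\ref{trace}). For $n=6$
there are $13888\cdot8^4$ classes in $G_v$.

The center $Z$ is generated by $i\in SU(8)$, whereas the twists that fix
the tuple in $SU(8)$ have values in $\mu_2$. So $\Sigma$ injects into
$\Hom(\langle x_0\rangle,Z)$. The group $F$ is conjugate to one generated
by $x_0$ and real matrices. Since $-1$ lies in the Weyl group, some element
of $G$ inverts $v$ and induces complex conjugation on $G_v$. It centralizes
$F$ but not $v$, so $|\Sigma|=2$. Each $7$-tuple in $G/Z$ has $64$ lifts,
and therefore $m(F)\cdot\frac{64}{127}\cdot64=13888\cdot8^4$.

\case4 $G=E_8$, exponent $3$. The types $E_6A_2$ and $A_8$ have traces $5$
and $-4$, so one may take $G_v=SU(9)/\mu_3$. The form has rank four. Thus
$F=\Z_3^5$, with $162$ elements of type $A_8$. For $n=4$ there are $468$
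forms, each with $81$ classes. So $m(F)=468\cdot81\cdot242/162=56628$.

\case5 $G=E_8$, exponent $4$. Take $x_0$ of order four, and let $C$ be the
$\Z_4$-valued form of the lifted tuple. On $\Z^4$ there are $35\cdot64$
forms whose reduction mod $2$ has rank two. According to the Pfaffian,
$1120$ of them have $\L/\rad C=\Z_4^2$ and $1120$ have
$\L/\rad C=\Z_4^2\x\Z_2^2$.

At $A_7A_1$, Proposition \ref{typeA} forces $\L/\rad C=\Z_4^2\x\Z_2^2$, so
$F=\Z_4^3\x\Z_2^2$. For $n=4$ each form has $8^2\cdot2^2$ classes in
$SU(8)\x SU(2)$. They fall into orbits of size $4^4/64$, giving $64$
classes in $G_v$.

At $D_5A_3$, the quotient $\L/\rad C$ is $\Z_4^2$ or $\Z_2^4$, and (a)
reduces the count to $\Spin(10)$. In the first case Proposition
\ref{classical}(2) applies, with $s_1=s_2=s_3$. The sizes $|A_i|$ are
$3,1,1$ in some order, and the three-element set determines the other two.
Then $\rad C$ has image $\Z_2^2$ in $PSO(10)$, so again
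$F=\Z_4^3\x\Z_2^2$. For $n=4$ each form has $3\cdot4$ sets $A$, with four
lifts each. Of the $248$ elements of $F\setminus2F$, there are $224$ of
order four. Hence
\[
m(\Z_4^3\x\Z_2^2)=1120\,(64+48)\cdot248/224=138880.
\]
In the second case $C=w(A)\delta$, where $|A|=10$ and $w(A)$ has rank four.
Then $F=\Z_4\x\Z_2^d$, with $d$ the dimension of the affine span of $A$.
For $n=d$ there are $2^dM(10,d,4)$ such sets, each with one lift. So
$m(F)=(2^{d+1}-1)M(10,d,4)$.

\case6 $G=E_8$, exponent $2$. The types $E_7A_1$ and $D_8$ have traces $24$
and $-8$. By (\ref{trace}), $F=\Z_2^s$ has $2^{s-2}-8$ elements of the
first type, so $s\ge5$.

If $s=5$, then $x_0$ has type $D_8$; take $n=4$. The image in $PSO(16)$ is
elementary abelian, so all blocks have the same $q$. The inequality
$16/2^k\le2^{4-2k}$ forces $k=0$ and $A=\F_2^4$. This tuple has exactly one
lift to $G_v$, and the lift consists of involutions. Hence $m(\Z_2^5)=1$.

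If $s\ge6$, take $x_0$ of type $E_7A_1$. By (a), one must count rigid
tuples $(y_i)$ in $E_7$ with a form of rank two. Let $c$ generate $Z(E_7)$.
In a suitable basis the conditions are $y_1^2=y_2^2=[y_1,y_2]=c$, while for
$j\ge3$ the $y_j$ have square $1$ and commute with all entries.

There are two classes of elements $y_1$, with centralizers
$(E_6\x U(1))/\mu_3$ and $SU(8)/\mu_2$. The element $y_2$ inverts $y_1$ and
induces an outer involution of this centralizer. In each case there are two
classes of such involutions. Conversely, let $y_2$ invert $y_1$ and induce
an involution. Then $y_2^2\in\{1,c\}$. No element $y$ of $E_7$ with $y^2=1$
is conjugate to $cy$, so $y_2^2=c$.

The involution determines $y_2$ up to the center of $Z_{E_7}(y_1)$. In the
first case this center is a circle inverted by $y_2$, so all choices are
conjugate. In the second it is $\langle y_1\rangle$, and $y_2$ is conjugate
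to $y_1^2y_2$. Let $\xi$ be a primitive eighth root of unity and $\Omega$
the standard symplectic matrix. The equation $gg^{T}=\xi$ has a solution in
$SU(8)$. The equation $g\Omega g^{T}=\pm\xi\Omega$ has none, as Pfaffians
show. So $y_2$ is conjugate to $y_1y_2$ for the orthogonal involution but
not for the symplectic one.

There are thus five classes of pairs $(y_1,y_2)$. Their centralizers are
$H\x\langle c\rangle$, where $H$ is $F_4$, $PSO(8)$ or, three times,
$PSp(4)$. Let $\kappa_j$ be the total number of classes of rigid embeddings
of $\Z_2^j$ in these five groups. Case 2 covers $F_4$, and Lemma \ref{sets}
covers $PSO(8)$ with $k=0$.

For $k\ge1$, an embedding is given by $\beta$, a single $q$, and a
translation class of sets of size $8/2^k$ that affinely span
$\F_2^{j-2k}$. Each real $q$ gives two classes in $PSO(8)$, and each
quaternionic $q$ is counted three times. For $k=1,2,3$ this yields the
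factors $9,38,156$. The number of spanning sets up to translation is $1$
for $(k,j)=(1,4),(2,5),(3,6)$, is $7$ for $(1,5)$, and is $0$ otherwise.
Therefore
\begin{align*}
\kappa_3&=1,\qquad\kappa_4=105+35\cdot9=420,\\
\kappa_5&=155+8680+155\cdot7\cdot9+868\cdot38=51584,\\
\kappa_6&=499968+13888\cdot156=2666496,
\end{align*}
and the other $\kappa_j$ vanish. The number of rigid $(n+1)$-tuples of
exponent two with $x_0$ of type $E_7A_1$ is
\begin{equation}\label{elem}
2^{n-2}b_2\sum_j\kappa_j\gb{n-2}j2 ,
\end{equation}
and the $j$-th term has $F=\Z_2^{j+3}$. It follows that
\[
m(\Z_2^s)=2^{s-3}\gb{s-1}22\,\kappa_{s-3}\,\frac{2^s-1}{2^{s-2}-8}.
\qedhere
\]
\end{proof}

Only $E_6$ and $E_7$ admit nonzero forms. The next lemma is the fractional
instanton number argument; compare \cite{Witten}.

\begin{lemma}\label{ranktwo}
The form of an almost commuting tuple in $E_6$ or $E_7$ has rank at most
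two.
\end{lemma}
\begin{proof}
Otherwise there is a flat $G/Z$-bundle on the four-torus whose obstruction
class in $H^2(T^4;Z)$ is the reduction of $u=e_1^*e_2^*+e_3^*e_4^*$. Let
$\omega$ be a minuscule coweight representing the chosen generator of $Z$.
The bundle induced by $\omega$ from the circle bundle with Chern class $u$
has the same obstruction class. As $\pi_2(G)=0$, the two bundles agree over
the three-skeleton and differ by an element of $\pi_4(BG)$.

Normalize the inner product so that coroots have squared length two. The
quadratic form $(x,x)/2$ defines an integral class in $H^4(BG)$, so the
corresponding characteristic numbers of the two bundles differ by an
integer. The flat bundle gives $0$. The other gives $\pm(\omega,\omega)$,
and $(\omega,\omega)$ is $4/3$ or $3/2$. This is a contradiction.
\end{proof}

\begin{proposition}\label{nonzero}
Let $G$ be $E_6$ or $E_7$ and $C\ne0$. Then $R(G,C)$ is empty unless $C$
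has rank two, and every stabilizer equals $C(\L)$. The twisting orbits are
equally distributed among the forms of rank two. Their total number is
$2t_2b_3+2080t_4$ for $E_6$. For $E_7$, with $Q=2^{n-2}$, it is
\begin{multline*}
2b_2t_3+35Q^2(Q-1)b_4+(155+3255Q)b_5+(273420+820260Q)b_6\\
+137574528b_7+28784824320b_8 .
\end{multline*}
\end{proposition}
\begin{proof}
A twist outside $C(\L)$ that fixed a class would produce an $(n+1)$-tuple
whose form has rank four. So the first assertions follow from Lemma
\ref{ranktwo}. The group $GL_n(\Z)$ is transitive on forms of rank two,
which gives the equal distribution.

For $E_6$ put $r_n=|R(E_6,C)|$. The moduli space of pairs with a given
nontrivial central commutator is connected and of positive dimension
\cite[\S1.3]{BFM}. Rigid classes are isolated, so $r_2=0$. Now apply (a) to
a basis vector in the radical of $C$.

The three central vertices contribute $3r_n$. At each of the three vertices
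$A_5A_1$, the lifted form is $(C+\eta,\eta)$ with $\eta$ of rank two over
$\F_2$. This gives $6^{n-2}b_2$ classes. At $A_2A_2A_2$ the lifted form is
$(\gamma,\gamma+C,\gamma-C)$. All three components have rank two exactly
when the planes $\gamma(\L)$ and $C(\L)$ meet in a line. There are
$12(3^{n-2}-1)$ such forms $\gamma$. For each, $\Hom(\L,\pi_1(G_v))$ acts
on $27^{n-2}$ classes with that line as stabilizer, leaving $3^{2n-5}$
orbits. Thus
\[
r_{n+1}=3r_n+3\cdot6^{n-2}b_2+4\cdot9^{n-2}(3^{n-2}-1),
\]
and by induction $r_n=3^{n-2}(b_3+8\gb{n-2}23)$. Each orbit has $3^{n-2}$
elements and there are $2t_2$ forms, which gives the stated total.

For $E_7$ each orbit has $Q$ elements. By (a), $Q$ times the required total
is the number of rigid $(n+1)$-tuples in $E_8$ with $x_0$ of type $E_7A_1$.
These are counted by their image $F$, using Proposition \ref{zero}.
Exponent two contributes (\ref{elem}). In $\Z_6^3$ every involution is the
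cube of an element of order six and has type $E_7A_1$. This group
contributes $2Qb_2t_3$.

Let $F$ have exponent four and $s$ generators. Counting surjections as in
(c), each element of $F\setminus2F$ occurs as $x_0$ with weight
\[
\frac{m(F)}{|F\setminus2F|}\,(2|2F|)^{n-s+1}\,b_{s-1}.
\]
Each element of $2F$ has this weight multiplied by $1-2^{s-1-n}$. Here
numbers of elements are averaged over the conjugacy classes of subgroups
isomorphic to $F$, with weights $1/|N(F)/Z(F)|$.

The types $A_7A_1$ and $D_5A_3$ have traces $-4$ and $0$. Their squares
have types $E_7A_1$ and $D_8$, respectively. By Case 5, the group
$\Z_4^3\x\Z_2^2$ has on average $224\cdot64/112=128$ elements of type
$A_7A_1$. By (\ref{trace}) it has $16$ of type $E_7A_1$, and $128/32=4$ of
these lie in $2F$. Its contribution is
\[
560\cdot16^{n-4}(16-2^{6-n})b_4=35Q^3(Q-1)b_4.
\]
In $\Z_4\x\Z_2^d$ all elements of order four have type $D_5A_3$. So there
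are $2^{d-1}-8$ elements of type $E_7A_1$, none of them in $2F$. These
groups contribute $Q^2(3255b_5+820260b_6)$. Add the contributions, using
$b_2\gb{n-2}j2=\gb{j+2}22b_{j+2}$, and divide by $Q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{table} for exceptional groups]
Apply Theorem \ref{main}, with Bourbaki's numbering of the simple roots.
The minuscule weights have nonintegral coefficients exactly on the set
$J_0=\{1,3,5,6\}$ for $E_6$, and $J_0=\{2,5,7\}$ for $E_7$. It follows that
$K_J=1$ and $K'_J=Z(H_J)$, except when $J\supset J_0$. In that case $K'_J$
is smaller for the simply connected group, and $K_J=Z$ for the adjoint
group.

\case1 $C=0$. Factors of type $A$ and $C$ contribute nothing, and neither
does $D_5$, by Lemma \ref{sets}. Each remaining type occurs for at most one
$J$. When $K'_J=Z(H_J)$, Lemma \ref{sets} shows that
\[
\varnothing,\quad B_3,\quad D_4,\quad D_6,\quad D_7
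\qquad\text{contribute}\qquad
1,\quad b_3,\quad b_3,\quad 868b_5,\quad 357120b_6.
\]
The exceptional types contribute the numbers of orbits in Proposition
\ref{zero}.

For the simply connected groups $E_6$ and $E_7$, and $J$ the set of all
simple roots, each orbit gives $|Z|^n/|\Sigma|$ components. For $D_6$ in
the simply connected $E_7$, one has $K'_J=\langle\ve\rangle$ with $\ve$
over $-1\in SO(12)$. By Proposition \ref{classical} and (\ref{inner}), the
image of $\Sigma$ in $\Hom(\L,Z(H_J)/\langle\ve\rangle)$ has order $2^5$.
So each orbit gives $2^{n-5}$ components.

\case2 $C\ne0$. Then $G$ is adjoint, $J\supset J_0$, and $C$ has rank two.
The set of all simple roots is covered by Proposition \ref{nonzero}. For
$E_6/Z$, Proposition \ref{typeA} leaves only $J=J_0$, which contributes
$2t_2$.

For $E_7/Z$ it leaves $A_1A_1A_1$, $D_4A_1$, $D_5A_1$ and $D_6$. The first
contributes $b_2$. In the next two, the center of $E_7$ projects to
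$\delta$, after applying triality in the case of $D_4$. They contribute
$105b_4$ and $9920b_5$ by Lemma \ref{sets}.

In $\Spin(12)$ the center of $E_7$ lies over $-1$. So Proposition
\ref{classical}(2) applies, with $|A|=6$ and $s_1=s_2=s_3$. The sizes
$|A_i|$ are $2,2,2$ or, in some order, $6,0,0$. Up to translation there are
$(Q-1)(Q/2)^2$ sets of the first kind and $3\cdot28\gb{n-2}42$ of the
second. Multiplying by $b_2$ gives $7\cdot4^{n-3}b_3+54684b_6$.

Adding the contributions of the two cases gives the stated formulas.
\end{proof}

\end{document}
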